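\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pl}{\mathcal{L}}
\newcommand{\ps}{\mathcal{S}}

\begin{document}

\title{Pure irreducibles in integral domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-prime irreducible is called purely long (resp., purely short) if every irredundant factorization relation that involves it has it on the strictly longer (resp., strictly shorter) side. Chapman, Coykendall, Gotti, and Smith proved in 2021 that no atomic domain has irreducibles of both kinds. We derive their theorem from the definitions in two short paragraphs, by showing that any two non-prime irreducibles of an atomic domain lie on the same side of some irredundant relation. Then we give two examples marking the limits of the argument. Finally, we recover the theorem of Coykendall and Smith that length-factorial domains have unique factorization.
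\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An atomic monoid is length-factorial if a factorization of a given element is determined by its length. Coykendall and Smith~\cite{CS11} introduced this property and showed that, for integral domains, it is equivalent to unique factorization. Other proofs were given by Anderson and Anderson~\cite[Theorem~2.3]{AA10} and, using Cohen--Kaplansky domains, by Chapman and Coykendall~\cite[Theorem~7]{CC25}. A length-factorial monoid that is not factorial has both purely long and purely short irreducibles, so the Coykendall--Smith theorem is a consequence of the following result of Chapman, Coykendall, Gotti, and Smith~\cite[Theorem~6.4]{CCGS21}.

\begin{maintheorem*}
No atomic domain has both a purely long and a purely short irreducible.
\end{maintheorem*}

The original proof relies on two preliminary results: pure irreducibles appear in every unbalanced relation, and there are only finitely many of them \cite[Proposition~4.3 and Corollary~4.4]{CCGS21}. It then splits into three cases according to the number of pure irreducibles of each kind. The first case has two subcases, and the other two require a relation in which a certain exponent is minimal. The only later argument we know of, due to Bu, Vulakh, and Zhao~\cite[Theorem~5.3]{BVZ23}, uses the same preliminary results and the same three cases.
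\smallskip

The proof given here needs neither of the preliminary results, no minimal choice, and no count of pure irreducibles. Its additive ingredient is classical: if $a$ and $b$ are non-associated irreducibles, then neither divides $a \pm b$. Such sums go back at least to Cohen and Kaplansky~\cite{CK46}, and they are used in~\cite{BVZ23,CC25}. The closest precedent is Case~3 of the proof in~\cite{CCGS21}, where one copy of $a$ in a minimal relation is replaced by $a-b$. What we add is to replace all copies at once, to do this for each of the two irreducibles, and to multiply the results. This puts $a$ and $b$ on the same side of a single relation, and that side cannot be both the longer and the shorter one.
\smallskip

In Section~\ref{sec:fundamentals}, we fix terminology. In Section~\ref{sec:domains}, we prove the Main Theorem and give the two examples. In Section~\ref{sec:LF}, on which the Main Theorem does not depend, we reprove the characterizations of length-factorial monoids in~\cite[Theorem~3.1]{CCGS21} and deduce the Coykendall--Smith theorem.

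\section{Fundamentals}
\label{sec:fundamentals}

\subsection{Monoids and Factorizations}

We write $\nn_0$ for the set of nonnegative integers. Monoids are commutative, cancellative, and written multiplicatively. For a monoid $M$, let $M_\red$ be its quotient by its group of units, and let $\gp(M)$ be its group of fractions. We call $M$ \emph{atomic} if each element is a unit times a possibly empty product of irreducibles. A nonunit $p$ is \emph{prime} if $p \mid xy$ implies $p \mid x$ or $p \mid y$. Applied to an integral domain, factorization terminology refers to its monoid of nonzero elements.

Let $M$ be atomic. A \emph{factorization} is an element $z$ of the free commutative monoid $\mathsf{Z}(M)$ on the irreducibles of $M_\red$, and its \emph{length} $|z|$ is its number of factors, counted with multiplicity. Let $\pi \colon \mathsf{Z}(M) \to M_\red$ be the evaluation map. A \emph{relation} is a pair $(z,z')$ with $\pi(z) = \pi(z')$, and the relations form a congruence $\ker \pi$ on $\mathsf{Z}(M)$. The relation $(z,z')$ is \emph{balanced} if $|z| = |z'|$, and \emph{irredundant} if no irreducible appears in both $z$ and $z'$. Canceling common factors turns any relation into an irredundant one. The monoid $M$ is \emph{factorial} if $z = z'$ in every relation, \emph{length-factorial} if $z = z'$ in every balanced relation, and \emph{half-factorial} if every relation is balanced.

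\subsection{Pure Irreducibles}

We use the formulation in~\cite[Section~2]{BVZ23}.

\begin{definition} \label{def:pure}
An irreducible $a$ of an atomic monoid $M$ is \emph{purely long} (resp., \emph{purely short}) if it is not prime and $|z| > |z'|$ (resp., $|z| < |z'|$) whenever $(z,z')$ is an irredundant relation with $a$ appearing in $z$. The set of such irreducibles, up to associates, is denoted by $\pl(M)$ (resp., $\ps(M)$).
\end{definition}

\begin{remark}
This is the notion used in~\cite{CCGS21}, although Definition~4.1 there quantifies only over unbalanced relations. For half-factorial monoids that wording is not meant to hold vacuously, as they are stated to have no pure irreducibles in the proof of~\cite[Corollary~4.4]{CCGS21}. For all other atomic monoids the two wordings agree (cf.\ \cite[Proposition~4.3]{CCGS21}). Indeed, let $(z,z')$ be unbalanced, and suppose that $a$ appears in $w$ for a balanced irredundant relation $(w,w')$. For large $n$, the irreducible $a$ survives cancellation on the left side of both $(zw^n, z'w'^n)$ and $(z'w^n, zw'^n)$. That side is longer in one relation and shorter in the other, so $a$ is pure under neither wording. We make no further use of this remark.
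\end{remark}

\section{Pure Irreducibles in Atomic Domains}
\label{sec:domains}

\subsection{Proof of the Main Theorem}

We begin with a statement in which lengths play no role.

\begin{prop} \label{prop:same side}
If $a$ and $b$ are non-prime irreducibles of an atomic domain, then $ab$ divides a product of irreducibles none of which is associated to $a$ or to $b$.
\end{prop}

\begin{proof}
Let $T$ be the multiplicative set generated by the units and the irreducibles associated to neither $a$ nor $b$. As $a$ is not prime, it divides a product $xy$ while dividing neither $x$ nor $y$. Factoring $x$ and $y$ into irreducibles, we get $xy = b^n t$, where $t \in T$ and $n \in \nn_0$ counts the factors associated to $b$. Then
\[
	(a+b)^n t \equiv b^n t \equiv 0 \pmod{a}.
\]
If $n > 0$, then $a$ and $b$ are not associates, so neither divides $a+b$; hence $a+b$ is nonzero, and factoring it shows that $a+b \in T$. Thus, whatever the value of $n$, the element $(a+b)^n t$ is a multiple of $a$ lying in $T$. By symmetry, $T$ contains a multiple of $b$. The product of these two elements is a multiple of $ab$ lying in $T$.
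\end{proof}

The Main Theorem follows at once.

\begin{theorem} \emph{\cite[Theorem~6.4]{CCGS21}} \label{thm:main}
For every atomic domain $R$, at least one of the sets $\pl(R)$ and $\ps(R)$ is empty.
\end{theorem}

\begin{proof}
Suppose that $a$ is purely long and $b$ is purely short. Neither is prime, so by Proposition~\ref{prop:same side} there are irreducibles $c_i$ and $d_j$ such that, up to a unit,
\[
	a\,b\,c_1 \cdots c_k = d_1 \cdots d_m
\]
and no $d_j$ is associated to $a$ or to $b$. After canceling, we may assume that no $d_j$ is associated to any $c_i$ either, so that the relation is irredundant. Then $k+2 > m$ because $a$ is purely long, and $k+2 < m$ because $b$ is purely short, a contradiction.
\end{proof}

\subsection{Limits of the Argument}

Proposition~\ref{prop:same side} has no analogue for three irreducibles, as a standard example shows.

\begin{example}
Let $R = \ff_2 + x\ff_4[[x]]$, and write $\ff_4^\times = \{1, \omega, \omega^2\}$. The units of $R$ are the series with constant term $1$, so each nonzero nonunit is associated to exactly one monomial $cx^n$ with $c \in \ff_4^\times$ and $n \ge 1$. Hence $R$ is atomic, and up to associates its irreducibles are $x$, $\omega x$, and $\omega^2 x$. They have the same cube, so none is prime. As there are no other irreducibles, their product divides no product of other irreducibles.
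\end{example}

Subtraction enters the proof only through the implication $b \mid a+b \Rightarrow b \mid a$ and its symmetric counterpart. In a \emph{semidomain}, that is, a subsemiring of an integral domain, this implication can fail, and so can the theorem.

\begin{example}
Set $N = \nn_0 \setminus \{1\}$. Let $S$ consist of $0$ and the rational functions in $\qq(x)$ that are positive for all large real $x$ and whose degree (that of the numerator minus that of the denominator) lies in $N$. For nonzero $f,g \in S$, we have $\deg fg = \deg f + \deg g$ and $\deg(f+g) = \max\{\deg f, \deg g\}$, so $S$ is a semidomain. Its units are its elements of degree $0$, and the degree identifies $(S \setminus \{0\})_\red$ with $(N,+)$. Therefore $S \setminus \{0\}$ is atomic with irreducibles $a = x^2$ and $b = x^3$ up to associates, and its irredundant relations are $(a^{3n}, b^{2n})$ and $(b^{2n}, a^{3n})$ for $n \in \nn_0$. It is length-factorial but not factorial, $a$ is purely long, and $b$ is purely short. Here $b$ divides $a+b$ but not $a$.

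In particular, the extensions to arbitrary semidomains stated in~\cite[Theorem~5.3 and Corollary~5.4]{BVZ23} require an additional hypothesis; the argument given there uses the implication above.
\end{example}

\section{Connection with Length-factoriality}
\label{sec:LF}

\subsection{Length-factorial Monoids}

To keep the deduction of the Coykendall--Smith theorem self-contained, we include a brief proof of the characterizations in~\cite[Theorem~3.1]{CCGS21}. The method, embedding the group of relations into $\zz$, is not new; see, for instance, \cite[Section~3.1]{GGP26}. The word ``unbalanced'' in condition~(c) is absent from the statement in~\cite{CCGS21} but is assumed in the proof given there. It cannot be dropped, as the monoid generated by the monomials $x^2$, $xy$, and $y^2$ shows.

\begin{prop} \label{prop:LF}
Let $M$ be atomic and not factorial, and let $A$ be the set of irreducibles of $M_\red$. The following conditions are equivalent.
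\begin{enumerate}
	\item[(a)] $M$ is length-factorial.
	\item[(b)] For some $a \in A$, each of the sets $A \setminus \{a\}$ and $\{a/c : c \in A \setminus \{a\}\}$ is linearly independent in the $\zz$-module $\gp(M_\red)$.
	\item[(c)] The congruence $\ker \pi$ is generated by one unbalanced relation.
\end{enumerate}
When they hold, both $\pl(M)$ and $\ps(M)$ are nonempty.
\end{prop}

\begin{proof}
Let $F$ be the free abelian group on $A$, let $K$ be the kernel of the evaluation map $F \to \gp(M_\red)$, and let $\lambda \colon F \to \zz$ be the homomorphism extending the length. The elements of $K$ are the quotients $z/z'$ with $(z,z') \in \ker \pi$. Thus $K$ is nontrivial, and (a) says precisely that $K \cap \ker \lambda = \{1\}$. For any $a \in A$, the quotients $a/c$ with $c \in A \setminus \{a\}$ form a basis of $\ker \lambda$. Hence (a) is equivalent to the independence of the second set in~(b); in particular, (b) implies (a).
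\smallskip

(a) $\Rightarrow$ (b) and (c): Since $\lambda$ embeds $K$ into $\zz$, the group $K$ is generated by $w/w'$ for an irredundant relation $(w,w')$ with $|w| > |w'|$. An irreducible $a$ appearing in $w$ has nonzero exponent in every nontrivial element of $K$, so $A \setminus \{a\}$ is independent and (b) holds. Up to exchanging its sides, every relation equals $(dw^n, dw'^n)$ for some $d \in \mathsf{Z}(M)$ and $n \in \nn_0$, which gives~(c).

This description also proves the last assertion. Both $w$ and $w'$ are nonempty because they factor the same nonunit. No irreducible appearing in one of them is prime, since it would then appear in the other. So those in $w$ are purely long and those in $w'$ are purely short.
\smallskip

(c) $\Rightarrow$ (a): Let $(w,w')$ be an unbalanced generator of $\ker \pi$, and let $C$ be the subgroup of $F$ generated by $w/w'$. The pairs $(z,z')$ with $z/z' \in C$ form a congruence containing $(w,w')$, so $K \subseteq C$. As $\lambda$ is injective on $C$, condition~(a) follows.
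\end{proof}

\subsection{Length-factorial Domains}

We conclude with the Coykendall--Smith theorem.

\begin{cor} \emph{\cite[Theorem~2.10]{CS11}}
An integral domain is length-factorial if and only if it is factorial.
\end{cor}

\begin{proof}
Factoriality implies length-factoriality by definition. A length-factorial domain that is not factorial would have both a purely long and a purely short irreducible by Proposition~\ref{prop:LF}, contradicting Theorem~\ref{thm:main}.
\end{proof}

\end{document}
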